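\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}

\newcommand{\der}{{\rm d}}
\newcommand{\nd}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Db}{\bar D}
\newcommand{\Area}{\operatorname{Area}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Generalised Ricci solitons on surfaces]{Generalised Ricci Solitons on Surfaces: Finiteness and Axial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nurowski and Randall recovered the vector field of a 2-dimensional Ricci soliton from the curvature of the metric. We do the same for generalised Ricci solitons with a quadratic term, in both signatures. Wherever the gradient of the Gauss curvature is non-null, the components of the field are roots of explicit polynomials of degree at most ten. This gives necessary and sufficient local obstructions. It also shows that a connected Riemannian surface of non-constant curvature carries at most ten solitons with given parameters.

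We then turn to closed surfaces, where axial symmetry of solitons is known except in the range $0<m<2$ of the quasi-Einstein parameter. For every $m$ in this range we prove axial symmetry under an explicit scale invariant bound on $\int|X|^2$. We also prove, with no such bound, that no axisymmetric soliton is a limit of non-axisymmetric ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a connected oriented surface with a Riemannian or Lorentzian metric of Gauss curvature $K$. Following Nurowski and Randall \cite{NR}, we call $(g,X)$ a generalised Ricci soliton if the 1-form $X$ is not identically zero and
\[
\nd_{(a}X_{b)}+c_1X_aX_b=(c_2K+\la)g_{ab}
\]
for real constants $c_1$, $c_2$, $\la$. For $c_1=0$ this describes Ricci solitons and homotheties. The main theorems of \cite[Section 3]{NR} express $X$ through invariants of $g$ in that case. We are concerned with $c_1\neq0$, where a rescaling of $X$ gives
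\begin{equation}\label{grs}
\nd_{(a}X_{b)}+X_aX_b=(c_2K+\la)g_{ab}.
\end{equation}
From now on a soliton means a non-zero solution of (\ref{grs}). If $c_2\neq0$, then (\ref{grs}) is the $m$-quasi-Einstein equation for the field $-mX$, with $m=1/c_2$ and cosmological constant $\Lambda=-m\la$. The value $m=2$ gives the vacuum near-horizon geometries.

\subsection{Motivation and results}
Our first question is local: given $g$, what is $X$? The system was prolonged in \cite{NR}. For $(c_2,\la)=(\frac12,0)$ the elimination was carried there as far as a formula for $X$ that still contains the unknown $\der X$. Gradient solutions are treated in \cite{Case,NR}. The projective case $(c_2,\la)=(-1,0)$ was solved by Randall \cite{Randall}, who found polynomial equations for $*\der X$. Colling, Dunajski, Kunduri and Lucietti \cite{CDKL} computed the second constraints for general $m$, and used resultants to show that $X$ inherits the Killing symmetries of a Riemannian metric of non-constant curvature. We complete the elimination for all the parameters not covered by \cite{Randall}.

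\begin{theorem}\label{localthm}
Let $(c_2,\la)\neq(-1,0)$, and let $\Sigma\subset M$ be the set where $\nd^aK\nd_aK\neq0$. The two null components of every solution $X$ of (\ref{grs}) are roots of the polynomial $P$ given by (\ref{P}) and of its conjugate $\bar P$, respectively. These polynomials have degree at most $10$, and their coefficients depend only on $c_2$, $\la$ and $K,\nd K,\dots,\nd^4K$. They are non-zero polynomials at every point of a dense open subset of $\Sigma$.
\end{theorem}

Our second question is global. A Riemannian soliton on a closed oriented surface lives on $S^2$ \cite{KL,CD}. We call it axisymmetric if it is preserved by a non-trivial circle action. Compact gradient examples do not exist (see the proof of \cite[Corollary 1.2]{CD}), so by \cite[Theorem 1.1]{CDKL} every axisymmetric soliton on $S^2$ with $c_2\ne0$ has the form
\begin{equation}\label{axi}
g=\frac{\der x^2}{B(x)}+B(x)\der\phi^2,\qquad X=\frac{x\,\der x-B(x)\der\phi}{1+x^2},\qquad |x|\le x_1.
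\end{equation}
Here $B$ is an explicit even function, positive for $|x|<x_1$, with simple zeros at $\pm x_1$. Dunajski and Lucietti \cite{DL} proved that axial symmetry is automatic for $m=2$, and Colling and Dunajski \cite{CD} proved this for $m>2$ and $m<0$. For $0<m<2$ the two terms of the integral identity in \cite{CD} have opposite signs, and the question was left open. A different identity gives the following.

\begin{theorem}\label{globalthm}
Let $c_2>\frac12$, that is $0<m<2$, and consider Riemannian solitons on a closed surface $M$, with arbitrary $\la$.
\begin{enumerate}
\item[(i)] A soliton is axisymmetric, and hence given by (\ref{axi}), if
\[
\int_M|X|^2\,\der A\le4\pi h(1),
\]
where $h$ is the function of Lemma \ref{riccati}. For every such $m$ the right hand side is larger than $2\pi(\pi-2)$.
\item[(ii)] Every axisymmetric soliton has a $C^1$ neighbourhood in which all solitons with the same $c_2$ are axisymmetric.
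\end{enumerate}
\end{theorem}

As $m\to2$ the bound in (i) tends to $4\pi$, which exhausts the range $\Lambda>0$ (Remark \ref{threshold}). For $m=2$, results of the type (ii) preceded \cite{DL}; see \cite{JK,CST,BGKW}. We have not been able to remove the bound in (i), so the full classification for $0<m<2$ remains open.

Section \ref{prol} rewrites the prolonged system in a null frame. Theorem \ref{localthm} is proved in Section \ref{local} and Theorem \ref{globalthm} in Section \ref{closed}.

\section{Generalised Ricci solitons: The closed system in a null frame}\label{prol}

Locally $g=2e^{2u}\der z\,\der\bar z$. The coordinates $z$, $\bar z$ are complex conjugate in Riemannian signature, and are independent and real in Lorentzian signature. We put $\theta=e^u\der z$, $\bar\theta=e^u\der\bar z$ and
\[
X=q\,\theta+p\,\bar\theta .
\]
Let $D$, $\Db$ be the covariant derivatives along the dual frame. On a tensor component $T$ of weight $k$, the number of factors $\bar\theta$ minus the number of factors $\theta$, they act by
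\[
DT=e^{-u}(T_z+ku_zT),\qquad \Db T=e^{-u}(T_{\bar z}-ku_{\bar z}T).
\]
They commute on functions, and $(D\Db-\Db D)p=Kp$. By conjugation we mean the exchange $z\leftrightarrow\bar z$, $p\leftrightarrow q$, which in Riemannian signature is complex conjugation.

Let us write
\[
a=c_2K+\la,\qquad l=a+K,\qquad w=\tfrac12(Dp-\Db q).
\]
The function $w$ is a constant multiple of $*\der X$, and it changes sign under conjugation. The closed system of \cite{NR} becomes
\begin{equation}\label{sys}
\boxed{\begin{aligned}
\Db p&=-p^2, & Dq&=-q^2,\\
Dp&=a+w-pq, & \Db q&=a-w-pq,\\
\Db w&=-\Db a-p(l+3w),\quad & Dw&=Da+q(l-3w).
\end{aligned}}
\end{equation}
Indeed, the first two lines are (\ref{grs}), and the third comes from the commutator applied to $p$ and to $q$. The condition $D\Db w=\Db Dw$ gives the first constraint of \cite{NR},
\begin{equation}\label{C1}
\boxed{\mathcal C:=3w^2+2l\,pq+\al p+\be q+\ga=0,}
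\end{equation}
where
\[
\al=\tfrac12(1+4c_2)DK,\qquad \be=\tfrac12(1+4c_2)\Db K,\qquad \ga=al+D\Db a .
\]

\section{2D solitons with quadratic term: Local theory}\label{local}

\subsection{Two linear constraints}
We differentiate (\ref{C1}) in one null direction only, and denote $\Db$ by a prime. It is convenient to replace $w$ by $v=w-pq$. Then (\ref{sys}) gives
\begin{equation}\label{line}
p'=-p^2,\qquad q'=a-v-2pq,\qquad v'=-2pv-(l+a)p-a'.
\end{equation}
In the combination $\mathcal C'+6p\,\mathcal C$ the terms with $w^2$ cancel, and it equals
\[
-(8lp+6a'+\be)w+\big(8lp^2+(2l'+5\be)p+\be'\big)q+5\al p^2+G_1p+G_0,
\]
with
\[
G_1=\al'+2al+6\ga,\qquad G_0=\ga'+a\be .
\]
We substitute $w=v+pq$ and use $2\be=l'+3a'$. We then apply $\Db+3p$ to the result, using (\ref{line}). This produces two equations that are linear in $(v,q)$:
\begin{equation}\label{C23}
\boxed{U_0v+V_0q+W_0=0,\qquad U_1v+V_1q+W_1=0.}
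\end{equation}
Their coefficients are the following polynomials in $p$:
\begin{align*}
U_0&=-8lp-6a'-\be, & V_0&=4l'p+\be',\\
U_1&=-(12l'+6a'+\be)p-6a''-2\be', & V_1&=(4l''+\be')p+\be'',
\end{align*}
and
\begin{align*}
W_0={}&5\al p^2+G_1p+G_0,\\
W_1={}&5\al p^3+\big(5\al'+2G_1+8l(l+a)\big)p^2\\
&+\big(G_1'+3G_0+8a'l+4al'+(l+a)(6a'+\be)\big)p\\
&+G_0'+a'(6a'+\be)+a\be'.
\end{align*}
Let
\[
N_0=U_0V_1-U_1V_0,\quad N_1=V_0W_1-V_1W_0,\quad N_2=U_1W_0-U_0W_1,
\]
and define
\begin{equation}\label{P}
\boxed{P(p)=3(N_1+pN_2)^2+(2lp+\be)N_0N_2+(\al p+\ga)N_0^2.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{localthm}]
Equations (\ref{C23}) imply $N_0v=N_1$ and $N_0q=N_2$, whether or not $N_0$ vanishes. Hence $P(p)=N_0^2\,\mathcal C=0$ on every solution, and $\bar P(q)=0$ by conjugation. The coefficients contain at most four derivatives of $K$. We have $\deg N_0\le2$ and $\deg N_1,\deg N_2\le4$, so $\deg P\le10$.

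It remains to prove that $P\neq0$ on a dense open subset of $\Sigma$; the argument for $\bar P$ is the same. Both $DK$ and $\Db K$ are non-zero on $\Sigma$. Since $l=(1+c_2)K+\la$ and $(c_2,\la)\neq(-1,0)$, we may restrict to the dense open subset where $l\neq0$.

Suppose that $c_2\neq-\frac14$. Then $\al\neq0$ and $N_2=40\al l\,p^4+\dots$, so
\[
P=4800\,\al^2l^2p^{10}+\dots\neq0 .
\]

Suppose that $c_2=-\frac14$. Then $\al=\be=0$ and $l'=-3a'\neq0$. Put $J=2G_1+8l(l+a)$. Where $J\neq0$ we have $N_2=8lJp^3+\dots$ and $\deg N_1\le3$, so $P=192\,l^2J^2p^8+\dots\ne0$. If $J=0$ on an open set, then on that set
\[
G_1=-4l(l+a),\qquad\ga=-al-\tfrac23l^2,\qquad G_0=-(l+a)l'.
\]
Both $U_1=-10\,l'p+\dots$ and $W_1=-(5a+\frac{43}3l)\,l'p+\dots$ now have degree at most one. Thus $N_2=-\frac{224}3l^2l'p^2+\dots$ and $\deg N_1\le2$, and $P$ has degree exactly $6$.
\end{proof}

\subsection{Obstructions and the number of solitons}
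On a smaller dense open set $\Sigma_0\subset\Sigma$, the degrees of $P$ and $\bar P$ and the multiplicities of their roots are locally constant. Near a point of $\Sigma_0$ the distinct roots $p_i$ of $P$ and $q_j$ of $\bar P$ are therefore smooth. Let us call the real 1-forms among $q_j\theta+p_i\bar\theta$ the candidates. There are at most $100$ of them. In Riemannian signature reality means $q_j=\bar p_i$, and there are at most $10$.

\begin{corollary}
Let $(c_2,\la)\neq(-1,0)$. On a small connected neighbourhood of a point of $\Sigma_0$, the solutions of (\ref{grs}) are precisely the candidates $X$ whose obstruction tensor
\[
\Theta_{ab}=\nd_{(a}X_{b)}+X_aX_b-(c_2K+\la)g_{ab}
\]
vanishes. If $g$ is Riemannian and $K$ is not constant, then (\ref{grs}) has at most $10$ solutions on $M$. If $g$ is Lorentzian and $\Sigma\neq\emptyset$, it has at most $100$.
\end{corollary}

\begin{proof}
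The components of a solution are continuous, so on a connected neighbourhood they agree with one root $p_i$ and one root $q_j$. By (\ref{sys}), two solutions that agree on an open set agree on all of $M$.
\end{proof}

\begin{remark}
The assumptions on $K$ are needed for finiteness. The flat plane carries the local solitons $X=\der x/(x-{\rm const})$ with $\la=0$. For $(c_2,\la)=(-\frac14,0)$, the null solutions in \cite[Section 8.2]{NR} include
\[
g=2\,\der x\,\der y+j(x)y^2\der x^2,\qquad X=\frac{\der y+\frac12j(x)y^2\der x}{y+f(x)},\qquad 2f_x=jf^2 .
\]
This is a 1-parameter family on a fixed metric, whose curvature $K=j(x)$ has null gradient.
\end{remark}

\section{2D solitons on closed surfaces}\label{closed}
{\bf The case where $g$ is Riemannian and $c_2>\frac12$.} Throughout this section $M$ is closed. We put
\[
\nu=\frac1{2c_2}=\frac m2\in(0,1),\qquad \Lambda=-2\nu\la,\qquad \mu(t)=(4\nu+2)t+\Lambda,
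\]
so that $K=2\nu a+\Lambda$. We work with the two functions
\[
s=pq=\tfrac12|X|^2,\qquad Z=a+w-2s=Dp-s .
\]
Both are globally defined, and depend only on the 1-jet of $(g,X)$. By (\ref{sys}) they satisfy
\begin{equation}\label{sZ}
\boxed{\Db s=p\bar Z,\qquad \Db Z=-p\big((\nu+2)Z+(\nu+1)\bar Z+\mu(s)\big).}
\end{equation}

\subsection{A residue formula}
The equation $\Db p=-p^2$ says that $\partial_{\bar z}X^z=-X_{\bar z}X^z$. So $X^z$ is locally a holomorphic function times a smooth nowhere vanishing one. The zeros of $X$ are therefore isolated and of positive index. It follows that $M=S^2$, and that $X$ has two simple zeros or one double zero (compare \cite{KL,CD}). The trace of (\ref{grs}) and the Gauss--Bonnet theorem then give
\begin{equation}\label{GB}
\nu\int_M|X|^2\der A+\Lambda\Area(M)=4\pi .
\end{equation}

Away from the zeros we have the 1-form $\theta/p=\der z/X^z$. Its real part is the form $X/|X|^2$ used by Jezierski and Kami\'nski \cite{JK}; see also \cite[Section 6]{NR}. Let $F(t,Z)$ be defined near the range of $(s,Z)$, continuous and piecewise smooth in $t$, and holomorphic in $Z$. Put
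\[
\mathcal TF=F+\bar ZF_t-\big((\nu+2)Z+(\nu+1)\bar Z+\mu(t)\big)F_Z ,
\]
which we regard as a function on $M$ by setting $t=s$.

\begin{lemma}\label{residue}
If $X$ has two simple zeros, at which $Z$ takes the values $Z_1$, $Z_2$, then $Z_1Z_2\neq0$ and
\[
\int_M\mathcal TF\,\der A=-2\pi\left(\frac{F(0,Z_1)}{Z_1}+\frac{F(0,Z_2)}{Z_2}\right).
\]
If $X$ has a double zero, then
\[
\int_M\mathcal TF\,\der A=F(0,0)\Area(M)-4\pi F_Z(0,0).
\]
\end{lemma}

\begin{proof}
We have $\bar\theta\wedge\theta=i\,\der A$ and $\Db(1/p)=1$. By (\ref{sZ}),
\[
\der\Big(F(s,Z)\frac{\der z}{X^z}\Big)=i\,\mathcal TF\,\der A
\]
almost everywhere. Jumps of $F_t$ do not matter, since $F(s,Z)$ is Lipschitz and $Z=0$ almost everywhere on each level set of $s$. We apply Stokes' theorem outside small discs around the zeros of $X$.

At a simple zero $X^z=\kappa z+O(|z|^2)$ with $\kappa\ne0$, and $Z=\kappa$ at the zero. This gives the first formula. At a double zero $X^z=\kappa z^2+O(|z|^3)$ and $Z=2\kappa z+O(|z|^2)$. The boundary integral for $F-F(0,0)$ then tends to $4\pi iF_Z(0,0)$, and $\mathcal T1=1$ accounts for the constant term.
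\end{proof}

\subsection{The test function}
We shall choose $F$ so that the right hand sides in Lemma \ref{residue} vanish while $\Re\mathcal TF\ge0$. Its coefficients come from a Riccati equation.

\begin{lemma}\label{riccati}
The equation
\begin{equation}\label{ric}
xh_x=\frac{x^2}{1+x^2}\big(2+(2\nu+2)h\big)-h+\nu h^2
\end{equation}
has a unique solution that is analytic at $x=0$ with $h(0)=0$. This solution is even. On its maximal interval $[0,x_\infty)$ it increases strictly from $0$ to $\infty$. Moreover $x_\infty\ge\sqrt3$, and
\begin{equation}\label{hbound}
\frac{(1+x^2)\arctan x}{x}-1<h(x)<\frac{2x^2}{3-x^2}\qquad\text{for }0<x<\sqrt3 .
\end{equation}
\end{lemma}

\begin{proof}
Equation (\ref{ric}) is of Briot--Bouquet type, with linear part $-h$. Hence the analytic solution exists and is unique. It is even by uniqueness, and $h=\frac23x^2+O(x^4)$.

Suppose that $h_x$ has a first positive zero. There the derivative of $xh_x$ equals the partial derivative in $x$ of the right hand side of (\ref{ric}). This is positive, which is impossible because $xh_x>0$ to the left of that point. If $h$ were bounded, then $x_\infty=\infty$ and $xh_x$ would have a positive limit, which is again a contradiction.

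The two bounds in (\ref{hbound}) are the solutions for $\nu=0$ and $\nu=1$. For $h>0$ the right hand side of (\ref{ric}) increases strictly with $\nu$. If $d$ is the solution for a larger $\nu$ minus the solution for a smaller one, then $xd_x>kd$ for $x>0$, where $k$ is analytic and $k(0)=-1$. So $xd\exp\big(-\int_0^x(k+1)\frac{\der x}{x}\big)$ increases from $0$, and $d>0$.
\end{proof}

Given a soliton, we define $x_0>0$ by
\begin{equation}\label{x0}
4\pi h(x_0)=\int_M|X|^2\der A .
\end{equation}
For $0\le x\le x_0$ we put
\[
\ep=\nu h,\qquad y=(1+x^2)^{-1/2},\qquad E=\ep\,\frac{1+x^2}{x^2},
\]
and we define $b>0$ and $t$ by
\begin{equation}\label{bt}
\begin{aligned}
\frac{xb_x}{b}&=(2\nu+2)\frac{x^2}{1+x^2}+\ep, &\qquad b(x_0)&=\frac{\Area(M)}{4\pi},\\
t_x&=-\frac{x}{(1+x^2)b}, & t(x_0)&=0 .
\end{aligned}
\end{equation}
Let $\sigma>0$ be the value of $t$ at $x=0$. All these quantities are smooth functions of $x^2$. From now on we regard them as smooth functions of $t\in[0,\sigma]$. They satisfy
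\begin{equation}\label{odes}
y_t=by,\qquad b_t=-(2\nu+2+E)b^2,\qquad b\mu=1-\ep .
\end{equation}
The first two relations are immediate. For the third, (\ref{ric}) gives
\[
\ep_t=b\big((1-\ep)E-2\nu-(2\nu+2)\ep\big),
\]
so $(1-\ep)/b$ has derivative $4\nu+2$. At $t=0$ it equals $\Lambda$, by (\ref{GB}).

For $t>\sigma$ we put $\ep=0$, $E=2\nu$ and $b=1/\mu$, and we continue $y$ by $y_t=by$. Then $\ep$, $b$, $y$ are continuous, (\ref{odes}) still holds, and $y>1$ for $t>\sigma$. Finally, let $f_t=(2\nu+1+2\ep)bf$ with $f(0)=1$. Our test function is
\begin{equation}\label{F}
\boxed{F(t,Z)=f\Big(\sqrt{1+2bZ}-y(1+bZ)\Big),}
\end{equation}
where $1+2bZ\notin(-\infty,0]$ and the square root has positive real part. We use the abbreviations
\[
\zeta=bZ,\qquad \rho=\sqrt{1+2\zeta},\qquad Y=\Re\frac1\rho>0,\qquad H=\frac{|\rho|^2-1}2 .
\]

\begin{proposition}\label{identity}
The function (\ref{F}) satisfies
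\begin{equation}\label{G}
\begin{aligned}
f^{-1}\Re\mathcal TF={}&\big(\ep(1+2H+2H^2)-E|\zeta|^2\big)(Y-y)\\
&+2(\nu+\ep)H^2Y .
\end{aligned}
\end{equation}
If $1+2b(s)Z\notin(-\infty,0]$ everywhere on $M$, then $\int_M\mathcal TF\,\der A=0$.
\end{proposition}

\begin{proof}
Let $k=2\nu+1+2\ep$ and
\[
T=(2\nu+2+E)|\zeta|^2+(\nu+2)\zeta+(\nu+1)\bar\zeta+1-\ep .
\]
By (\ref{odes}),
\[
f^{-1}\mathcal TF=\Big[(1+k\bar\zeta)\rho-\frac T\rho\Big]-y\Big[\big(1+(k+1)\bar\zeta\big)(1+\zeta)-T\Big].
\]
From $2\zeta=\rho^2-1$ we get $\Re\zeta+|\zeta|^2=H+H^2$ and
\begin{align*}
\Re\rho&=(1+2H)Y, & \Re(\bar\zeta\rho)&=(1+2H)HY,\\
\Re(\zeta/\rho)&=HY, & \Re(\bar\zeta/\rho)&=(2\Re\zeta-H)Y .
\end{align*}
Hence the second bracket has real part $L=\ep(1+2H+2H^2)-E|\zeta|^2$, and the first has real part $\big(L+2(\nu+\ep)H^2\big)Y$. This is (\ref{G}).

We now evaluate the residues, with $b$ and $y$ taken at $t=0$. For a double zero Lemma \ref{residue} gives $(1-y)(\Area(M)-4\pi b)=0$. For two simple zeros, the same lemma applied to the constant $1$ gives
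\begin{equation}\label{poles}
\frac1{Z_1}+\frac1{Z_2}=-\frac{\Area(M)}{2\pi}=-2b .
\end{equation}
Equivalently $(1+2bZ_1)(1+2bZ_2)=1$, so the values of $\rho$ at the two zeros are reciprocal. But
\[
\frac{F(0,Z)}{Z}=b\,\frac{2\rho-y(\rho^2+1)}{\rho^2-1}
\]
changes sign under $\rho\mapsto1/\rho$, and so the two residues cancel.
\end{proof}

\subsection{The sign of the integrand}

\begin{lemma}\label{sign}
For $t\ge\sigma$ we have $\Re\mathcal TF\ge0$. The same is true for $t<\sigma$, provided that $x\le1$ or $Y\ge y/2$. In this second case equality implies
\begin{equation}\label{equality}
|\zeta|^2=-\Re\zeta=\frac{x^2}{1+x^2}.
\end{equation}
\end{lemma}

\begin{proof}
At $\zeta=0$ the expression (\ref{G}) equals $\ep(1-y)$. This is positive for $t<\sigma$ and zero otherwise. For $\zeta\neq0$ we put
\[
c=\frac H{|\zeta|},\qquad C=\frac{H+1}{|\zeta|},\qquad S=\sqrt{C^2-1}.
\]
The triangle inequality gives $|c|\le1\le C$. Also $\Re\rho=|\zeta|S$ and $|\rho|^2=|\zeta|(C+c)$, so $Y=S/(C+c)$. Formula (\ref{G}) becomes
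\[
\frac{\Re\mathcal TF}{f|\zeta|^2}=\big(\ep(C^2+c^2)-E\big)(Y-y)+2(\nu+\ep)c^2Y .
\]
For $t\ge\sigma$, with $F_t$ taken from the right at $t=\sigma$, this is $2\nu\big(y-(1-c^2)Y\big)$. It is non-negative because $y\ge1$ and $(1-c^2)Y^2\le1$. The last inequality follows from $(C+c)^2-(1-c^2)S^2=(1+Cc)^2$.

Now let $t<\sigma$. Put $S_0=1/x$ and $C_0^2=1+S_0^2$, so that $y=S_0/C_0$ and $E=\ep C_0^2$. Then
\begin{equation}\label{GQ}
\frac{\Re\mathcal TF}{f\ep|\zeta|^2}=Q+\Big(\frac2h+2\Big)c^2Y,\qquad Q=(C^2+c^2-C_0^2)(Y-y).
\end{equation}
We claim that
\begin{equation}\label{Qbound}
Q\ge-\tfrac32\max(1,S_0^2)\,c^2Y .
\end{equation}
With $\delta=S-yC$ we have
\[
(C+c)(Y-y)=\delta-yc,\qquad C^2-C_0^2=C_0^2\,\delta\,(S+yC).
\]
There are three cases in which $Q<0$.

{\it Case 1: $Y>y$ and $C^2+c^2<C_0^2$.} Here $\delta<0$, $c<0$ and $0<y|c|-|\delta|\le S$. Also $S+yC=2S+|\delta|$. Therefore
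\begin{align*}
(C+c)|Q|&\le C_0^2|\delta|\,(2S+|\delta|)\,(y|c|-|\delta|)\\
&\le C_0^2\big(\tfrac12y^2c^2S+\delta^2S\big)\le\tfrac32S_0^2c^2S .
\end{align*}

{\it Case 2: $Y<y$ and $C\ge C_0$.} Here $0\le\delta<yc$ and $y\le yC\le S$. Therefore
\[
(C+c)|Q|\le2C_0^2S\,\delta(yc-\delta)+c^2y\le\big(\tfrac12S_0^2+1\big)c^2S .
\]

{\it Case 3: $Y<y$ and $C^2<C_0^2<C^2+c^2$.} If $Y\ge y/2$, then $|Q|\le c^2Y$. If $x\le1$, then $S_0\ge1$ and
\[
C^2+c^2-C_0^2\le c^2(1+C^2-C_0^2)\le c^2S^2 .
\]
Since $S(C-S)\le\frac12$ and $S<S_0$, we get
\[
(C+c)|Q|\le c^2S^2(C+1-S)\le\big(S_0+\tfrac12\big)c^2S\le\tfrac32S_0^2c^2S .
\]

This proves (\ref{Qbound}). For $x\le1$ the bound (\ref{hbound}) gives $2/h+2>3S_0^2+1$, and for $x>1$ we have $2/h+2>\frac32$. So (\ref{GQ}) is positive when $c\neq0$. When $c=0$ it equals $C_0^2\delta^2(S+yC)/C$, which vanishes only for $C=C_0$. The conditions $c=0$, $C=C_0$ give (\ref{equality}).
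\end{proof}

\begin{proposition}\label{criterion}
Suppose that $1+2b(s)Z\notin(-\infty,0]$ on $M$, and that $Y\ge y/2$ at all points where $s<\sigma$ and $x(s)>1$. Then $(g,X)$ is axisymmetric.
\end{proposition}

\begin{proof}
By Proposition \ref{identity} and Lemma \ref{sign}, the relations (\ref{equality}) hold on the non-empty open set $\{0<s<\sigma\}$. On this set $\Im Z\neq0$, and $Z$ is locally a smooth function of $s$. By (\ref{sZ}) so are
\begin{gather*}
|\nd s|^2=2s|Z|^2>0,\\
\Delta s=2(Z+s)\bar Z-2s\big((\nu+2)\bar Z+(\nu+1)Z+\mu\big).
\end{gather*}
The level curves of $s$ are thus parallel, and each has constant geodesic curvature. So locally $g=\der r^2+G(r)^2\der\phi^2$ and $s=s(r)$. The Killing field $\partial_\phi$ preserves $X$, because $p=\Db s/\bar Z$.

Solitons are real analytic in harmonic coordinates \cite[Section 2]{CDKL}. A local Killing field on a simply connected analytic Riemannian manifold extends to the whole manifold \cite{Nomizu}. The extension preserves $X$ by analyticity, and a non-zero Killing field on $S^2$ generates a circle action.
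\end{proof}

\subsection{Axial symmetry}

\begin{proof}[Proof of Theorem \ref{globalthm} (i)]
The assumption means that $x_0\le1$. By Proposition \ref{criterion} we only have to show that $1+2bZ$ avoids $(-\infty,0]$.

From (\ref{hbound}) we have $0\le\ep<1$, so $0<b\mu\le1$ for all $t\ge0$. Suppose that $1+2bZ\le0$ at a point $o$. Then $Z(o)$ is real and $Z(o)\le-\mu(s(o))/2$. Let $Z_*(t)$ be the real solution of
\[
\frac{\der Z_*}{\der t}=-(2\nu+3)-\frac{\mu}{Z_*},\qquad Z_*(s(o))=Z(o).
\]
The function $-\mu/2$ solves the same equation, and the right hand side is bounded in the region $Z_*\le-\mu/2$. Hence $Z_*$ exists for all $t\ge0$, and $Z_*\le-\mu/2<0$. By (\ref{sZ}) the function $\eta=Z-Z_*(s)$ satisfies
\[
\Db\eta=-p\Big((\nu+2)\eta+\Big(\nu+1+\frac{\der Z_*}{\der t}\Big)\bar\eta\Big)
\]
on all of $M$. By the similarity principle \cite{Vekua}, a solution of such an equation either vanishes identically or has only isolated zeros of positive index. The indices of the zeros of a complex function on a closed oriented surface add up to zero. As $\eta(o)=0$, it follows that $\eta\equiv0$, and so $Z$ vanishes nowhere. But $Z=0$ at a maximum of $s$, because $\Db s=p\bar Z$. This is a contradiction.
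\end{proof}

\begin{proof}[Proof of Theorem \ref{globalthm} (ii)]
We first show that $Y=y$ on the soliton (\ref{axi}). On it $s=B/(2+2x^2)$ is an even function of the coordinate $x$, and $Z=(x-i)s_x$ for a suitable orientation. Equation (\ref{sZ}) becomes
\begin{equation}\label{sode}
(1+x^2)s_{xx}+(2\nu+4)xs_x+\mu(s)=0 .
\end{equation}
It follows that $(4\nu+2)(1+x^2)s_x^2+\mu^2$ is non-increasing for $x\ge0$. At a critical point of $s$ in $[0,x_1)$ we thus have $|\Lambda|\le|\mu|$. We also have $\Lambda<\mu$ there, and so $\mu>0$. Every such critical point is therefore a non-degenerate maximum, and $s_x<0$ on $(0,x_1]$.

Put $b=-x/\big((1+x^2)s_x\big)>0$ and $\ep=1-b\mu(s)$. These functions are analytic in $x$, and $\ep(0)=0$. By (\ref{sode}) the functions $b$ and $t=s$ satisfy the differential equations in (\ref{bt}), and $\ep/\nu$ satisfies (\ref{ric}). So $\ep=\nu h$. At both zeros of $X$ we have $\Re(1/Z)=-b(x_1)$, so the first equality in (\ref{poles}) gives $b(x_1)=\Area(M)/4\pi$. Then (\ref{GB}) and (\ref{x0}) give $x_1=x_0$. Hence $b$ and $\ep$ are the functions that enter (\ref{F}), and
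\[
1+2bZ=\frac{(1+ix)^2}{1+x^2},\qquad Y=\frac1{\sqrt{1+x^2}}=y .
\]
In particular $1+2bZ$ stays on a compact arc of the unit circle that avoids $-1$.

The functions $b(t)$ and $y(t)$ depend continuously on $\Area(M)$ and on $\int|X|^2\der A$, locally uniformly in $t\ge0$. These two numbers, and the functions $s$ and $Z$, depend continuously on $(g,X)$ in the $C^1$ topology. So every sufficiently close soliton satisfies the assumptions of Proposition \ref{criterion}.
\end{proof}

\begin{remark}\label{threshold}
The last proof shows that the solitons in part (i) are exactly those of the form (\ref{axi}) with $x_1\le1$. With $\chi(x)=\int_0^x(1+\xi^2)^{\nu-1}\der\xi$, the solution of (\ref{ric}) is
\[
h=\frac{\big(1+(2\nu+1)x^2\big)\chi-x(1+x^2)^\nu}{(\nu+1)x(1+x^2)^\nu+\nu\big(1-(2\nu+1)x^2\big)\chi}.
\]
So $h(1)$ increases from $\frac\pi2-1$ to $1$ as $m$ goes from $0$ to $2$. For comparison, (\ref{GB}) shows that $\Lambda>0$ is equivalent to $\int|X|^2\der A<4\pi/\nu$.
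\end{remark}

\section{Summary and outlook}
Together with \cite{NR} and \cite{Randall}, Theorem \ref{localthm} covers all values of $(c_1,c_2,\la)$ in the problem of recovering $X$ from a surface metric. We do not claim that the bound of ten solitons is optimal. The metrics (\ref{axi}) carry two, exchanged by $\phi\mapsto-\phi$, and we know of no Riemannian metric of non-constant curvature that carries more.

On closed surfaces, the statement one would like is that every soliton with $0<m<2$ is axisymmetric. By Theorem \ref{globalthm}, a counterexample must have $\int|X|^2\der A>4\pi h(1)$, and it cannot arise by bifurcation from the known family. The condition $x\le1$ is sharp for the pointwise inequality of Lemma \ref{sign}: for $x>1$ the expression (\ref{GQ}) is negative near $C=c=1$. To go further one needs either a lower bound on $Y$ or a different test function in Lemma \ref{residue}.

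\begin{thebibliography}{99}

\bibitem{BGKW} E. Bahuaud, S. Gunasekaran, H. K. Kunduri and E. Woolgar, {\it Deformations of the Kerr-(A)dS near horizon geometry}, arXiv:2310.06186.

\bibitem{Case} J. S. Case, {\it Sharp metric obstructions for quasi-Einstein metrics}, arXiv:1110.3010.

\bibitem{CST} P. T. Chru\'sciel, S. J. Szybka and P. Tod, {\it Towards a classification of vacuum near-horizons geometries}, Class. Quantum Grav. {\bf 35} (2018), 015002.

\bibitem{CD} A. Colling and M. Dunajski, {\it Quasi-Einstein structures and Hitchin's equations}, arXiv:2504.18475.

\bibitem{CDKL} A. Colling, M. Dunajski, H. Kunduri and J. Lucietti, {\it New quasi-Einstein metrics on a two-sphere}, arXiv:2403.04117.

\bibitem{DL} M. Dunajski and J. Lucietti, {\it Intrinsic rigidity of extremal horizons}, arXiv:2306.17512.

\bibitem{JK} J. Jezierski and B. Kami\'nski, {\it Towards uniqueness of degenerate axially symmetric Killing horizon}, arXiv:1206.5136.

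\bibitem{KL} W. Kami\'nski and J. Lewandowski, {\it Extreme horizon equation}, arXiv:2406.20068.

\bibitem{Nomizu} K. Nomizu, {\it On local and global existence of Killing vector fields}, Ann. of Math. {\bf 72} (1960), 105--120.

\bibitem{NR} P. Nurowski and M. Randall, {\it Generalised Ricci solitons}, arXiv:1409.4179.

\bibitem{Randall} M. Randall, {\it Local obstructions to projective surfaces admitting skew-symmetric Ricci tensor}, arXiv:1302.4155.

\bibitem{Vekua} I. N. Vekua, {\it Generalized Analytic Functions}, Pergamon Press, 1962.

\end{thebibliography}

\end{document}
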